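\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bP}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}

\title{\bf On the rank function of a differential poset\\ and its differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stanley and Zanello proved that the rank function $p_n$ of an $r$-differential poset satisfies $p_n\gg n^ae^{2\sqrt{rn}}$ for some constant $a$. We show that this growth survives up to $r$ finite differences: $\Delta^tp_n\gg n^{-t/2}e^{2\sqrt{rn}}$ for $0\le t\le r$. In particular, one may take $a=0$. For the rank gaps $\Delta p_n$, the best previous lower bound was the constant $2r$. The proof rests on a factorization of the rank generating function into an explicit series and a series with nonnegative coefficients. As consequences, we prove a conjecture of Gaetz and Venkataramana and, for $r\ge2$, one of Miller and Reiner. We also settle both parts of a question of Stanley and Zanello on higher differences, the first positively and the second negatively. Finally, under a local condition satisfied by the standard examples, we raise the constant $2$ in the exponent to $2\sqrt{2\log 2}=2.35\ldots$. Whether the Hardy--Ramanujan constant $2.56\ldots$ is valid for all differential posets remains open.
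\end{abstract}

\section{Introduction}

Differential posets were introduced by Stanley \cite{St} in 1988, to isolate the local structure behind many enumerative properties of the \emph{Young lattice} $Y$. The basic $r$-differential posets are the Cartesian power $Y^r$ and the \emph{Fibonacci poset} $Z(r)$. A closely related theory is that of Fomin's dual graded graphs \cite{Fo}.

The rank function $p_n$ of an $r$-differential poset is well understood from above: by Byrnes \cite{B}, it never exceeds that of $Z(r)$. From below, Stanley and Zanello (\cite{SZ}, Theorem 13) proved that
\begin{equation}\label{sz}
p_n\gg n^ae^{2\sqrt{rn}}
\end{equation}
for some constant $a$; their argument gives $a=-3/2$. For comparison, the rank function of $Y^r$ is $e^{(\pi\sqrt{2/3}+o(1))\sqrt{rn}}$. Stanley's suggestion that $Y^r$ is smallest in every rank was recently disproved, in rank four and for $r\ge3$, by Dai, Deng, Shi, Wu and Yang \cite{DDSWY}.

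Far less is known about the gaps $\Delta p_n=p_n-p_{n-1}$, which are the eigenvalue multiplicities of the down-up operator. Stanley \cite{St} showed that they are nonnegative, and Miller \cite{Mil} that they are positive for $n\ge2$. The best bound to date, $\Delta p_n\ge 2r$ for $n\ge4$, is due to Gaetz and Venkataramana \cite{GV}, who conjectured that $\Delta p_n\to\infty$.

In the first part of this paper, we prove that the rank generating function of any $r$-differential poset is the product of
$$B(q)=\frac{e^{rq/(1-q)}}{\sqrt{1-q^2}}$$
and a series with nonnegative coefficients. We deduce that $\Delta^rp_n>0$ for all $n\geq2$, which answers part (i) of Question 15 of \cite{SZ}, and we obtain Conjecture 2.3 of Miller and Reiner \cite{MR} for $r\ge2$. We also show that differences of high order can be negative infinitely often, which answers part (ii) of the same question.

The second part contains our main result, Theorem \ref{main}: for every $r$-differential poset and every $t=0,1,\dots,r$,
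$$\Delta^tp_n\gg n^{-t/2}e^{2\sqrt{rn}}.$$
The case $t=0$ gains a factor $n^{3/2}$ on the proof of (\ref{sz}), and the case $t=1$ proves the conjecture of Gaetz and Venkataramana in a strong form.

One would most like to replace the constant $2$ in the exponent by $\pi\sqrt{2/3}=2.56\ldots$, which would be optimal. We do not achieve this, and for arbitrary differential posets we do not improve that constant at all. In the third part, we raise it to $2.35\ldots$ under a condition on the degrees of neighboring elements. We end with some open questions.

\begin{definition}\label{diff}
Let $r\ge1$ be an integer. A locally finite graded poset $P=\bigcup_{n\ge0}P_n$ with a least element $\hat0$ is \emph{$r$-differential} if:
\begin{enumerate}
\item[(i)] any two distinct elements have as many common upper covers as common lower covers; and
\item[(ii)] any element with $d$ lower covers has $d+r$ upper covers.
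\end{enumerate}
\end{definition}

We write $x\lessdot y$ if $y$ covers $x$, $|x|$ for the rank of $x$, and $d(x)$ for the number of lower covers of $x$. We set $p_n=|P_n|$ and $F(q)=\sum_np_nq^n$. As in \cite{SZ}, the \emph{$t$-th difference} $\Delta^tp_n$ is the coefficient $[q^n](1-q)^tF(q)$. For real power series in $q$, the notation $f\succeq g$ means that $f-g$ has nonnegative coefficients. For sequences, $f(n)\gg g(n)$ means that $f(n)\ge Cg(n)$ for all $n\ge n_0$, for some $C>0$. In our results, $C$ and $n_0$ depend only on $r$.

We shall need Wagner's construction (\cite{St}, Section 6). Suppose that $P_0,\dots,P_{N-1}$ are given and that the axioms hold in ranks up to $N-2$. For each $z\in P_{N-2}$, put in $P_N$ an element $z^*$ whose lower covers are the upper covers of $z$. For each $x\in P_{N-1}$, put in $P_N$ also $r$ elements covering only $x$. The axioms then hold in rank $N-1$ as well, and $p_N=rp_{N-1}+p_{N-2}$. Iterating this step from a single point produces $Z(r)$.

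\section{A factorization, and the sign of $\Delta^tp_n$}

In this section, we factor $F(q)$ by decomposing the all-ones vector along the eigenspaces of the down-up operator. The eigenspaces are due to Stanley \cite{St}. The orthogonal projections associated with them were previously applied to rank gaps in \cite{GV}, where they were evaluated on individual elements of the poset.

Fix an $r$-differential poset $P$, and give $\R P=\bigoplus_n\R P_n$ the inner product for which $P$ is an orthonormal basis. The operators $Ux=\sum_{y\gtrdot x}y$ and $Dx=\sum_{z\lessdot x}z$ are adjoint. Let $\bP_n=\sum_{x\in P_n}x$, with $\bP_{-1}=0$. As observed in \cite{St}, Section 2, Definition \ref{diff} gives
\begin{equation}\label{du}
DU-UD=rI,\qquad D\bP_{n+1}=U\bP_{n-1}+r\bP_n.
\end{equation}
Set $K_m=\R P_m\cap\ker D$. We include a proof of the following standard fact (see \cite{St}, Section 4).

\begin{lemma}\label{orth}
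There is an orthogonal decomposition $\R P_n=\bigoplus_{k=0}^nU^kK_{n-k}$. For $v,w\in K_m$, we have
$$DU^kv=rk\,U^{k-1}v,\qquad \langle U^kv,U^kw\rangle=r^kk!\,\langle v,w\rangle.$$
\end{lemma}

\begin{proof}
By (\ref{du}) and induction, $DU^k=U^kD+rkU^{k-1}$, which gives the first formula. Hence, if $w\in\ker D$, then $D^kU^kw=r^kk!\,w$, and $D^lU^kw=0$ for $l>k$. By adjointness, these identities give the second formula and the orthogonality of the summands. Adjointness also gives $\R P_n=K_n\oplus U(\R P_{n-1})$, so the summands span $\R P_n$ by induction.
\end{proof}

Define integers $\alpha_k$ by $\sum_k\alpha_kz^k/k!=e^{rz+rz^2/2}$. Equivalently, $\alpha_0=1$ and
\begin{equation}\label{rec}
\alpha_{k+1}=r\alpha_k+rk\,\alpha_{k-1}\qquad(k\ge0).
\end{equation}
These are the chain counts $\alpha(0\to k)$ of \cite{St}, Proposition 3.1. Let $h_m$ be the orthogonal projection of $\bP_m$ onto $K_m$. The key point is that the vectors $h_m$ determine all the components of $\bP_n$, with coefficients independent of $P$.

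\begin{lemma}\label{comp}
For all $n\ge0$,
$$\bP_n=\sum_{k=0}^n\frac{\alpha_k}{r^kk!}\,U^kh_{n-k}.$$
\end{lemma}

\begin{proof}
Fix $v\in K_m$, and let $f_k=\langle\bP_{m+k},U^kv\rangle$. By (\ref{du}) and Lemma \ref{orth},
$$f_{k+1}=\langle D\bP_{m+k+1},U^kv\rangle=\langle\bP_{m+k-1},DU^kv\rangle+rf_k=rk\,f_{k-1}+rf_k.$$
Comparing with (\ref{rec}), we get $f_k=\alpha_kf_0=\alpha_k\langle h_m,v\rangle$. By Lemma \ref{orth}, the right side of the statement, for $n=m+k$, has the same inner product with $U^kv$. Such vectors span $\R P_n$, so the two sides are equal.
\end{proof}

The next identity is a special case of Mehler's formula for Hermite polynomials.

\begin{lemma}\label{mehler}
Let $b_k=\alpha_k^2/(r^kk!)$. Then $\sum_{k\ge0}b_kq^k=B(q)$.
\end{lemma}

\begin{proof}
Let $c_0=0$, and $c_k=\alpha_k\alpha_{k-1}/(r^k(k-1)!)$ for $k\ge1$. Multiplying (\ref{rec}) by $\alpha_k/(r^{k+1}k!)$ gives $c_{k+1}=b_k+c_k$. Squaring (\ref{rec}) and dividing by $r^{k+1}k!$ gives
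$$(k+1)b_{k+1}=rb_k+2rc_k+kb_{k-1}.$$
Thus $f=\sum_kb_kq^k$ satisfies $f'=rf+2rqf/(1-q)+q(qf)'$, that is,
$$\frac{f'}{f}=\frac{r}{(1-q)^2}+\frac{q}{1-q^2}.$$
Since $f(0)=1$, we conclude that $f=B$.
\end{proof}

\begin{theorem}\label{factor}
For any $r$-differential poset,
$$F(q)=B(q)\,G(q),\qquad\text{where}\quad G(q)=\sum_{m\ge0}\|h_m\|^2q^m\succeq1.$$
\end{theorem}

\begin{proof}
By Lemmas \ref{orth} and \ref{comp},
$$p_n=\|\bP_n\|^2=\sum_{k=0}^nb_k\|h_{n-k}\|^2.$$
Now apply Lemma \ref{mehler}, and note that $h_0=\hat0$.
\end{proof}

Keeping only the term $k=n$ in this sum gives $p_n\ge b_n$, a Cauchy--Schwarz estimate of the kind used in \cite{SZ}. The advantage of an identity is that we may take differences.

\begin{corollary}\label{pos}
Let $P$ be any $r$-differential poset.
\begin{enumerate}
\item[(1)] For $0\le t\le r$, we have $(1-q)^tF\succeq(1-q)^tB\succeq0$, and $\Delta^tp_n>0$ for all $n\ge2$.
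\item[(2)] If $r\ge2$, then $\Delta p_1<\Delta p_2<\Delta p_3<\cdots$.
\item[(3)] If $r=1$, then $\Delta p_n\ge\Delta p_{n-2}$ for all $n\geq2$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1). We have
\begin{equation}\label{log}
\log\left((1-q)^tB(q)\right)=\sum_{k\ge1}\left(r-\frac tk\right)q^k+\sum_{k\ge2\text{ even}}\frac{q^k}{k}.
\end{equation}
For $t\le r$, the coefficients of this series are nonnegative, and they are positive in all degrees $k\ge2$. Hence the same is true of its exponential. Multiplying by $G\succeq1$ gives the result.

(2). This is the case $t=2$ of part (1).

(3). Take $r=t=1$ in (\ref{log}), and add $\log(1-q^2)$. The coefficient of $q^k$ becomes $1-1/k$ for $k$ odd, and $1-2/k$ for $k$ even. Therefore $(1-q)(1-q^2)B\succeq0$, and we multiply by $G$.
\end{proof}

\begin{remark}
Part (1) answers Question 15(i) of \cite{SZ}, and includes a new proof of Miller's theorem \cite{Mil}. Part (2) proves Conjecture 2.3 of \cite{MR} for $r\ge2$. The restriction $t\le r$ cannot simply be dropped: a $1$-differential poset with $\Delta^2p_9=-1$ is reported in \cite{MR}, Section 3.
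\end{remark}

Question 15(ii) of \cite{SZ} asks whether every difference $\Delta^tp_n$ is positive for $n$ large. This fails for every $r$.

\begin{theorem}\label{neg}
For each $r\ge1$, there exist an $r$-differential poset and an integer $t_0$ such that, for every $t\ge t_0$, we have $\Delta^tp_n<0$ for infinitely many $n$. When $r=1$, one may take $t_0=3$.
\end{theorem}

\begin{proof}
Suppose that rank $N$ has just been added by Wagner's construction. Let $z\in P_{N-2}$ have a set $S$ of $k$ upper covers, where $3\le k\le r+2$. To \emph{split} $z^*$, we delete $z^*$ and, for each $x\in S$, we delete $k-2$ of the $r$ added elements covering only $x$. Then, for each $2$-subset of $S$, we insert an element covering exactly that subset.

Every element of rank $N-1$ keeps its number of upper covers, and every pair keeps its number of common upper covers. So the axioms are preserved, while $p_N$ decreases by
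$$1+k(k-2)-\binom k2=\binom{k-1}{2}.$$
Several elements can be split at once if their sets $S$ are pairwise disjoint.

Assume that ranks $N-4,\dots,N$ all come from Wagner's construction. For an element $w$, let $w'$ denote one of the added elements covering only $w$.

If $r\ge2$, split $z^*$ for $z=w'$, as $w$ ranges over $P_{N-3}$. Here $S$ consists of $w^*$ and the $r$ added elements covering only $z$, so $k=r+1$. If $r=1$, split $z^*$ for $z=(w')^*$, as $w$ ranges over $P_{N-5}$. Here $z$ covers $w^*$ and $w''$, so $S=\{z',w^{**},(w'')^*\}$ and $k=3$. In both cases the sets $S$ are pairwise disjoint, and we obtain
$$p_N=rp_{N-1}+p_{N-2}-\begin{cases}\binom r2p_{N-3}&\text{if }r\ge2,\\ p_{N-5}&\text{if }r=1.\end{cases}$$

Now iterate Wagner's construction from a single point, performing these splittings at the ranks $N=10i^2$, $i\geq 1$. Let $\varphi=(r+\sqrt{r^2+4})/2$. The ratios $\rho_n=p_n/p_{n-1}$ lie in $[1,r+1]$. At an unmodified rank $n\ge2$, we have $\rho_n=r+1/\rho_{n-1}$, whence $|\rho_n-\varphi|\le|\rho_{n-1}-\varphi|/\varphi$. Therefore, as $N\to\infty$ through the modified ranks,
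$$\frac{p_{N-j}}{\varphi\,p_{N-1}}\to\varphi^{-j}\quad(j\ge1),\qquad \frac{p_N}{\varphi\,p_{N-1}}\to1-\kappa,$$
where $\kappa=\binom r2\varphi^{-3}$ if $r\ge2$, and $\kappa=\varphi^{-5}$ if $r=1$. It follows that
$$\frac{\Delta^tp_N}{\varphi\,p_{N-1}}\to(1-\varphi^{-1})^t-\kappa,$$
which is negative for all large $t$. When $r=1$, the limit is $\varphi^{-2t}-\varphi^{-5}$, which is negative for $t\ge3$.
\end{proof}

\section{The nonpolynomial growth of $\Delta^tp_n$}

We now turn to the main theorem. Corollary \ref{pos} used only the constant term of $G(q)$. To go further, we show that the coefficients of $G(q)$ are eventually bounded away from zero. We use the chains of Miller and Reiner \cite{MR}, which are called \emph{threads} in \cite{GV}.

\begin{lemma}\label{thread}
Any $r$-differential poset has an infinite chain $\hat0=x_0\lessdot x_1\lessdot x_2\lessdot\cdots$ in which each $x_n$, $n\ge1$, covers only $x_{n-1}$.
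\end{lemma}

\begin{proof}
Let $x_1$ be any element of rank one, and suppose that $x_1,\dots,x_n$ have been chosen. By axiom (i), an element $y\ne x_n$ has one common upper cover with $x_n$ if $y$ covers $x_{n-1}$, and none otherwise. Since $d(x_{n-1})\le1$, there are at most $r$ elements $y\neq x_n$ covering $x_{n-1}$. As $x_n$ has $r+1$ upper covers, one of them covers nothing else.
\end{proof}

\begin{lemma}\label{gm}
There is an integer $m_0$, depending only on $r$, such that $\|h_m\|^2\ge1/25$ for all $m\ge m_0$.
\end{lemma}

\begin{proof}
Let $\eta_m=\langle h_m,x_m\rangle$, with $x_m$ as in Lemma \ref{thread}. Since $D^kx_n=x_{n-k}$, taking the inner product of the identity of Lemma \ref{comp} with $x_n$ gives
$$1=\sum_{k=0}^n\frac{\alpha_k}{r^kk!}\,\eta_{n-k}\qquad(n\ge0).$$
Now $\sum_k\alpha_kz^k/(r^kk!)=e^{z+z^2/(2r)}$, so
$$\sum_{m\ge0}\eta_mz^m=\frac{e^{-z-z^2/(2r)}}{1-z}.$$
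Thus $\eta_m$ depends only on $m$ and $r$, and it tends to $e^{-1-1/(2r)}\ge e^{-3/2}>1/5$. The lemma follows from $\|h_m\|\ge|\eta_m|$.
\end{proof}

It remains to estimate the explicit factor. Recall that the Laguerre polynomials are given by
$$\sum_{n\ge0}L_n^{(\beta)}(x)q^n=(1-q)^{-\beta-1}e^{-xq/(1-q)}.$$
Perron's formula (\cite{Sz}, Theorem 8.22.3) gives, for fixed real $\beta$ and $r>0$,
\begin{equation}\label{perron}
L_n^{(\beta)}(-r)\sim\frac{e^{-r/2}}{2\sqrt\pi}\,r^{-\beta/2-1/4}\,n^{\beta/2-1/4}e^{2\sqrt{rn}}.
\end{equation}

\begin{lemma}\label{asy}
For any integer $s$ with $-1\le s\le r$,
$$[q^n](1-q)^sB(q)\gg n^{-(s+1)/2}e^{2\sqrt{rn}}.$$
\end{lemma}

\begin{proof}
Write $(1-q)^se^{rq/(1-q)}=\sum_n\lambda_nq^n$. This series is the exponential of $\sum_{k\ge1}(r-s/k)q^k$, so $\lambda_n\ge0$ for all $n$. By (\ref{perron}) with $\beta=-s-1$, we have $\lambda_n\gg n^{-s/2-3/4}e^{2\sqrt{rn}}$. The same estimate holds for $\lambda_{n-2i}$, uniformly for $1\le i\le\sqrt n$, because $\sqrt{n-2i}\ge\sqrt n-2$ when $n\ge4$.

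The coefficient of $q^{2i}$ in $(1-q^2)^{-1/2}$ is $\binom{2i}{i}4^{-i}$, which is at least $1/(2\sqrt i)$ for $i\ge1$. Hence
$$[q^n](1-q)^sB(q)\ge\sum_{1\le i\le\sqrt n}\frac{\lambda_{n-2i}}{2\sqrt i}\gg n^{1/4}\cdot n^{-s/2-3/4}e^{2\sqrt{rn}}.\qedhere$$
\end{proof}

\begin{theorem}\label{main}
Let $P$ be any $r$-differential poset, with rank function $p_n$. Then, for $t=0,1,\dots,r$,
$$\Delta^tp_n\gg n^{-t/2}e^{2\sqrt{rn}},$$
uniformly in $P$. In particular, $p_n\gg e^{2\sqrt{rn}}$ and $p_n-p_{n-1}\gg n^{-1/2}e^{2\sqrt{rn}}$.
\end{theorem}

\begin{proof}
By Lemma \ref{gm}, $G(q)\succeq\frac1{25}\,q^{m_0}/(1-q)$, and by Corollary \ref{pos}, $(1-q)^tB(q)\succeq0$. Theorem \ref{factor} therefore gives
$$(1-q)^tF(q)\succeq\frac{q^{m_0}}{25}\,(1-q)^{t-1}B(q).$$
Now apply Lemma \ref{asy} with $s=t-1$.
\end{proof}

By Theorem \ref{neg}, no such statement can hold for all $t$.

\section{A larger exponent, under a local condition}

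The object of this section is to improve the constant in the exponent by counting elements according to $d(x)$ as well as rank. The argument exploits the fact that $d$ changes by an integer along each cover. It needs the following hypothesis, which says that a sharp fall of $d$ can always be followed by an equally sharp rise.

\begin{definition}\label{reb}
A cover $x\lessdot y$ is \emph{steep} if $d(x)\ge d(y)+2$. A differential poset has the \emph{Rebound Property} if, for each $y$, there is an injection $x\mapsto\tilde x$ from the set $\{x:x\lessdot y\text{ is steep}\}$ to the set of upper covers of $y$, such that $d(\tilde x)\ge d(x)$.
\end{definition}

\begin{example}
The Young lattice has no steep covers, and the Rebound Property passes to Cartesian products, since $d$ is additive. If the rank above $y$ comes from Wagner's construction, we may take $\tilde x=x^*$, because $d(x^*)=d(x)+r$. Thus the property holds for $Y^r$ and $Z(r)$. It also holds for the posets of \cite{DDSWY}, which have no steep covers up to rank four and continue by Wagner's construction, and for all products of these examples.

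The property is not automatic. In $Z(3)$, take $z$ of rank three with $d(z)=4$, and truncate at rank five. Delete $z^*$ and, for each of the seven upper covers $y$ of $z$, two of the elements covering only $y$. Insert seven elements whose sets of lower covers form a Fano plane on these seven points, and continue by Wagner's construction. If $y$ covers only $z$, then $z\lessdot y$ is steep, but every upper cover of $y$ has $d\le3$.
\end{example}

Let
$$N=N(\theta)=\sum_{x\in P}q^{|x|}\theta^{d(x)},\qquad \Phi=\frac{rq(1+q)}{1-q}.$$
We regard these as power series in $q$, and a prime will denote $\partial/\partial\theta$. For $0<\theta\le1$ and $j\in\mathbb Z$, define
$$\psi_j=(1+q\theta)(\theta^j-1)+(1-\theta)\,j\,(1+q\theta^j).$$
Notice that $\psi_0=\psi_1=0$. Our first lemma holds without any hypothesis.

\begin{lemma}\label{ident}
For any $r$-differential poset and $0<\theta\le1$,
$$(1+q\theta)N'-\Phi N=\frac{q}{\theta(1-q)}\sum_{x\lessdot y}q^{|x|}\theta^{d(x)}\psi_{d(y)-d(x)}.$$
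\end{lemma}

\begin{proof}
For a cover $x\lessdot y$, write $\omega=q^{|x|}\theta^{d(x)}$ and $j=d(y)-d(x)$. Grouping the covers by their lower element, and then by their upper element, gives
\begin{equation}\label{one}
\sum_{x\lessdot y}\omega=\theta N'+rN,\qquad q\sum_{x\lessdot y}\theta^j\omega=\theta N'.
\end{equation}

Fix $x\in P$, and sum the equality of axiom (i) over all pairs consisting of $x$ and another element. Using axiom (ii), we get
$$\sum_{y\gtrdot x}(d(y)-1)=\sum_{z\lessdot x}(d(z)+r-1).$$
Since the sums have $d(x)+r$ and $d(x)$ terms respectively, this is equivalent to
$$\sum_{y\gtrdot x}(d(y)-d(x))+\sum_{z\lessdot x}(d(x)-d(z))=r.$$
Multiplying by $q^{|x|}\theta^{d(x)}$ and summing over $x$ yields
\begin{equation}\label{two}
\sum_{x\lessdot y}j\,(1+q\theta^j)\,\omega=rN.
\end{equation}

By (\ref{one}) and (\ref{two}),
\begin{align*}
\sum_{x\lessdot y}\psi_j\,\omega&=(1+q\theta)\left(\frac{\theta N'}{q}-\theta N'-rN\right)+(1-\theta)rN\\
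&=\frac{\theta(1-q)}{q}(1+q\theta)N'-r\theta(1+q)N,
\end{align*}
which is the desired identity.
\end{proof}

\begin{lemma}\label{sign}
For $0<\theta\le1$, the following series have nonnegative coefficients:
\begin{enumerate}
\item[(1)] $\psi_j/(1-q)$, for $j\ge-1$;
\item[(2)] $(\theta^J\psi_{-J}+q\psi_j)/(1-q)$, for $j\ge J\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the elementary inequalities
\begin{equation}\label{el}
1-\theta^j\ge j\theta^{j-1}(1-\theta)\ge j\theta^j(1-\theta)\qquad(j\ge0).
\end{equation}
A direct computation gives
$$\psi_{j+1}-\psi_j=(1-\theta)\left(1-\theta^j-qj\theta^j(1-\theta)\right).$$
By (\ref{el}), $(\psi_{j+1}-\psi_j)/(1-q)\succeq0$ for $j\ge0$. This proves (1) for $j\ge0$, and reduces (2) to the case $j=J$. In that case,
$$\frac{\theta^J\psi_{-J}+q\psi_J}{1-q}=\left(1-\theta^J-J\theta^J(1-\theta)\right)+q\theta\left(1-\theta^J-J\theta^{J-1}(1-\theta)\right),$$
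and both coefficients are nonnegative by (\ref{el}). Finally, since $\psi_1=0$, the case $j=J=1$ of (2) is the case $j=-1$ of (1).
\end{proof}

\begin{theorem}\label{exp}
Let $P$ be an $r$-differential poset with the Rebound Property. Then
$$\frac{F(q)}{1-q}\succeq\frac{2^{\Phi}}{1-q},$$
and consequently
$$p_n\gg n^{-3/2}e^{c\sqrt{rn}},\qquad c=2\sqrt{2\log2}=2.35\ldots.$$
\end{theorem}

\begin{proof}
In the sum of Lemma \ref{ident}, pair each steep cover $x\lessdot y$ with the cover $y\lessdot\tilde x$. These partners are pairwise distinct, and none of them is steep. With $J=d(x)-d(y)$ and $j=d(\tilde x)-d(y)\ge J$, such a pair contributes
$$q^{|x|}\theta^{d(y)}\left(\theta^J\psi_{-J}+q\psi_j\right).$$
Every unpaired cover $x\lessdot y$ has $d(y)-d(x)\ge-1$. Lemmas \ref{ident} and \ref{sign} therefore give $(1+q\theta)N'\succeq\Phi N$.

Let $M=N/(1-q)$. Since $M'-qM'=N'\succeq0$, it follows that
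\begin{equation}\label{ode}
(1+\theta)M'\succeq(1+q\theta)M'\succeq\Phi M\qquad(0<\theta\le1).
\end{equation}
The series $\widetilde M=(1+\theta)^{\Phi}/(1-q)$ satisfies $(1+\theta)\widetilde M'=\Phi\widetilde M$. Also, $M$ and $\widetilde M$ agree at $\theta=0$, because $\hat0$ is the only element with $d=0$. Now $\Phi$ has nonnegative coefficients and no constant term. Hence, if $[q^i]M\ge[q^i]\widetilde M$ on $[0,1]$ for all $i<n$, then (\ref{ode}) gives $[q^n]M'\ge[q^n]\widetilde M'$, and integrating in $\theta$ gives $[q^n]M\ge[q^n]\widetilde M$. By induction, $M\succeq\widetilde M$. Setting $\theta=1$ proves the first assertion.

For the second, let $\mu=2r\log2$. Since $\Phi\succeq2rq^2/(1-q)$ and the $p_n$ are nondecreasing,
$$(n+1)p_n\ge[q^n]\frac{e^{\mu q^2/(1-q)}}{1-q}=\sum_{0\le k\le n/2}\frac{\mu^k}{k!}\binom{n-k}{k}.$$
Keep only the term $k=\lfloor\sqrt{\mu n}\rfloor$. By Stirling's formula, it is at least
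$$\frac{(\mu(n-2k))^k}{k!^2}\ge\left(1-\frac{2k}{n}\right)^k\frac{k^{2k}}{k!^2}\gg\frac{e^{2k}}{k}\gg n^{-1/2}e^{2\sqrt{\mu n}},$$
and the theorem follows.
\end{proof}

\begin{remark}
If $d(y)-d(x)\in\{0,1\}$ for all covers $x\lessdot y$ with $|y|\le n$, then Lemma \ref{ident} shows that $F(q)$ agrees with $(1+q)^{r(1+q)/(1-q)}$ through degree $n$. For $r=3$, this series begins
$$1+3q+9q^2+22q^3+50q^4+\cdots.$$
These are exactly the initial rank sizes of the counterexample of \cite{DDSWY}. The Young lattice first violates the condition at the cover $(2,1)\lessdot(2,2)$, and their construction removes the three copies of this cover from $Y^3$.
\end{remark}

\section{Open problems}

We close with three questions left open by our results. The most important is the asymptotic form of Stanley's lower bound problem, which is not affected by the counterexample of \cite{DDSWY}.

\begin{question}
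Does every $r$-differential poset satisfy
$$\liminf_{n\to\infty}\frac{\log p_n}{\sqrt{rn}}\ge\pi\sqrt{2/3}\,?$$
\end{question}

By Theorem \ref{factor}, this is a question about the vectors $h_m$. A bound $\|h_m\|^2\ge e^{(\gamma-o(1))\sqrt{rm}}$ with $\gamma>0$ would raise the constant $2$ to $\sqrt{4+\gamma^2}$. In general, we can only show that $\|h_m\|$ stays away from zero. By Theorem \ref{exp}, any example with a constant below $2.35$ must violate the Rebound Property.

Theorems \ref{neg} and \ref{main} leave a range of differences undecided.

\begin{question}
What is the largest $t$ such that every $r$-differential poset has $\Delta^tp_n>0$ for all large $n$?
\end{question}

The answer is finite and at least $r$. For $r=1$, it is $1$ or $2$.

Finally, for $r=1$, Conjecture 2.3 of \cite{MR} asserts that $\Delta p_n\ge\Delta p_{n-j}$ for all $j\ge2$. Corollary \ref{pos} reduces it to the following.

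\begin{question}
Is $\Delta p_n\ge\Delta p_{n-3}$ for every $1$-differential poset and every $n\geq 3$?
\end{question}

The argument of Corollary \ref{pos} does not suffice here, since for $r=1$ the coefficient of $q^3$ in $(1-q)(1-q^3)B(q)$ is $-1/3$.

\end{document}
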